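\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\des}{des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Eulerian Polynomials for Digraphs and Prefix Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Eulerian polynomial $A_D(t)$ of a digraph $D$ counts the orderings of its vertices by the number of arcs that point backwards. Celano, Sieger and Spiro proved that if $D$ orients a graph which is bipartite, complete multipartite, or a blowup of a cycle, then $|A_D(-1)|$ is the number of orderings in which every prefix spans an even number of edges. We give a short combinatorial proof of this theorem. The main step is valid for all graphs: reversing the longest prefix that spans an odd number of edges is a sign-reversing involution. This also solves a problem of the same authors.
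\end{abstract}

\section{Introduction}
The descents and the inversions of a permutation both record pairs of entries that are out of order, and they differ only in which pairs are compared. Foata and Zeilberger~\cite{FZ} let an arbitrary digraph specify these pairs.

An \textit{ordering} of an $n$-vertex graph or digraph is a list $\pi=(\pi_1,\ldots,\pi_n)$ containing each vertex once. An arc $u\to v$ of a digraph $D$ is a \textit{descent} of $\pi$ if $u$ comes after $v$, that is, if the labeling $\sigma=\pi^{-1}$ has $\sigma(u)>\sigma(v)$. Writing $\des_D(\pi)$ for the number of descents, the \textit{Eulerian polynomial} of $D$ is
\[A_D(t)=\sum_{\pi}t^{\des_D(\pi)},\]
where the sum runs over all $n!$ orderings. A directed path gives the classical Eulerian polynomial, and a transitive tournament gives the generating function for inversions.

\subsection{Main results}
Let $D$ be an orientation of a finite simple graph $G$. Turning one arc around changes the parity of $\des_D(\pi)$ for every $\pi$, so
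\[\nu(G):=|A_D(-1)|\]
does not depend on the choice of $D$. This was noticed by Kalai~\cite{Kalai}, who proposed the study of this invariant. For a path with an odd number of vertices, $\nu$ counts alternating permutations~\cite{FS}. Celano, Sieger and Spiro~\cite{CSS} found the objects that take their place for other graphs.

\begin{definition}
An ordering $\pi$ of $G$ is an \textit{even sequence} if every prefix $(\pi_1,\ldots,\pi_i)$, $1\le i\le n$, spans an even number of edges of $G$. The number of even sequences is denoted by $\eta(G)$.
\end{definition}

Suppose that the vertices of $G$ are partitioned into independent sets $V_1,\ldots,V_r$, called \textit{parts}. We call $G$ \textit{complete multipartite} if any two vertices in different parts are adjacent. We call $G$ a \textit{blowup of a cycle} if its edges are exactly the pairs with one end in $V_j$ and the other in $V_{j+1}$ for some $j$, where indices are read modulo $r$. Our purpose is to give a simpler proof of the main theorem of~\cite{CSS}.

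\begin{theorem}[{\cite[Theorem 1.4]{CSS}}]\label{thm:main}
The equality $\nu(G)=\eta(G)$ holds for all bipartite graphs, all complete multipartite graphs, and all blowups of cycles.
\end{theorem}

We deduce this from an identity that needs no hypothesis on $G$.

\begin{prop}\label{prop:cancel}
For every orientation $D$ of every graph $G$,
\[A_D(-1)=\sum_{\pi\text{ an even sequence of }G}(-1)^{\des_D(\pi)}.\]
\end{prop}

Given this identity, Theorem~\ref{thm:main} says only that the terms on the right have a common sign, and this is a direct parity check. The identity itself comes from an explicit sign-reversing involution whose fixed points are the even sequences. Finding such an involution for bipartite graphs was posed as \cite[Problem 6.3]{CSS}.

\subsection{Related Works}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It derives a vertex-deletion recurrence for $A_D(t)$, a second recurrence for $\eta$, the inequality $\nu\le\eta$, and a criterion for $\nu$ to vanish in each of the three classes. For each class, one induction over induced subgraphs then finds the sign of $A_D(-1)$, and another compares the two recurrences. The proof below uses none of these steps and quotes no outside result.

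We do keep several ideas from~\cite{CSS}. The three orientations in Lemma~\ref{lem:sign} and the statistic $m$ for blowups of cycles are theirs, and the pairing that we use for complete multipartite graphs appears in their discussion of $t$-multinomial coefficients at $t=-1$. They also reverse entire orderings to show that $A_D(t)$ is palindromic. What is new here is the reversal of a suitable prefix, which carries out all of the cancellation at once. For paths an involution was already known; see \cite[Chapter 1, Exercise 135]{Stanley} and the comments in \cite[Section 6]{CSS}.

\subsection{Organization of the Paper}
Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:conclusion} we record two further observations and an open question.

\section{A Combinatorial Proof that $\nu(G)=\eta(G)$}\label{sec:proof}
We call $(-1)^{\des_D(\pi)}$ the \textit{sign} of the ordering $\pi$.

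\subsection{Proof of Proposition~\ref{prop:cancel}}
\begin{proof}
Let $\pi$ be an ordering which is not an even sequence. Take the largest $k$ such that $\{\pi_1,\ldots,\pi_k\}$ spans an odd number of edges, and put
\[\phi(\pi)=(\pi_k,\pi_{k-1},\ldots,\pi_1,\ \pi_{k+1},\ldots,\pi_n).\]
For each $i\ge k$, the first $i$ entries of $\pi$ and of $\phi(\pi)$ form the same set. Thus $\phi(\pi)$ is not an even sequence and has the same value of $k$, so $\phi(\phi(\pi))=\pi$.

An arc switches between being a descent and not being one exactly when both of its ends lie in $\{\pi_1,\ldots,\pi_k\}$. The number of such arcs is odd, so $\pi$ and $\phi(\pi)$ have opposite signs. Their terms in $A_D(-1)$ cancel, and only the even sequences remain.
\end{proof}

For example, let $D$ be the path $1\to2\to3\to4\to5$. The prefixes of $\pi=(1,2,5,3,4)$ span $0,1,1,2,4$ edges, so $k=3$ and $\phi(\pi)=(5,2,1,3,4)$. These two orderings have one and two descents, respectively. Letting $\phi$ fix each even sequence gives the involution promised in the introduction.

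\subsection{Proof of Theorem~\ref{thm:main}}
Extending a prefix by a vertex $v$ adds one edge for each neighbor of $v$ that comes earlier. Hence
\begin{equation}\label{eq:even}
\text{in an even sequence, each vertex has an even number of earlier neighbors.}
\end{equation}
Given an orientation $D$ and an ordering $\pi$, let $d(v)$ be the number of earlier out-neighbors of $v$. This is the number of descents with tail $v$, so $\des_D(\pi)=\sum_v d(v)$.

\begin{lemma}\label{lem:sign}
Each graph $G$ in Theorem~\ref{thm:main} has an orientation $D$ for which all even sequences have the same sign.
\end{lemma}
\begin{proof}
In each case we specify $D$ and find the parity of $\des_D(\pi)$ for an arbitrary even sequence $\pi$.

\medskip\noindent\textit{Bipartite graphs.}
Direct all edges from one side to the other. The out-neighbors of a vertex $v$ are then all of its neighbors or none of them. By \eqref{eq:even} each $d(v)$ is even, so $\des_D(\pi)$ is even.

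\medskip\noindent\textit{Complete multipartite graphs.}
Direct the edges from $V_i$ to $V_j$ for $i<j$. We claim that each of the pairs $\{\pi_1,\pi_2\},\{\pi_3,\pi_4\},\ldots$ lies within one part. Indeed, if this holds for the pairs before $\{\pi_{2k-1},\pi_{2k}\}$, then each of those contains zero or two neighbors of $\pi_{2k}$, and \eqref{eq:even} forces $\pi_{2k-1}$ and $\pi_{2k}$ to be nonadjacent. It follows that the earlier out-neighbors of any vertex form a union of these pairs. Again each $d(v)$ is even, so $\des_D(\pi)$ is even.

\medskip\noindent\textit{Blowups of cycles.}
We may assume $r\ge3$, since otherwise $G$ is bipartite. Direct the edges from $V_j$ to $V_{j+1}$. Read $\pi$ from left to right, let $x_j\in\{0,1\}$ be the parity of the number of vertices of $V_j$ read so far, and follow the integer
\[m=x_1x_2+x_2x_3+\cdots+x_rx_1,\]
which starts at $0$. When we read a vertex $v\in V_j$, we have $x_{j-1}=x_{j+1}$ by \eqref{eq:even}, and $x_j$ flips. Thus $m/2$ changes by
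\[\pm\frac{x_{j-1}+x_{j+1}}{2}=\pm x_{j+1}\equiv d(v)\pmod 2.\]
Summing over $v$ shows that $\des_D(\pi)$ has the same parity as the final value of $m/2$. This value depends only on the sizes of the parts, and not on $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $D$ as in Lemma~\ref{lem:sign}. By Proposition~\ref{prop:cancel}, $A_D(-1)$ is a sum of $\eta(G)$ terms which are all $1$ or all $-1$. Hence $\nu(G)=\eta(G)$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

\textbf{Eulerian graphs}. In \cite[Conjecture 6.2]{CSS} it is conjectured that $\nu(G)=\sum_v\nu(G-v)$ whenever all degrees of $G$ are even. This can be proved by rotating orderings instead of reversing them, a device that Even-Zohar \cite[Section 3.1]{EZ} used for the writhe of a permutation. In fact, all terms of the sum are equal.

\begin{prop}
If $G$ has $n\ge2$ vertices, all of even degree, then $\nu(G)=n\cdot\nu(G-v)$ for every vertex $v$.
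\end{prop}
\begin{proof}
Fix an orientation $D$. Moving the last vertex of an ordering to the front switches the status of exactly the arcs at that vertex, and so it preserves the sign. The $n$ cyclic shifts of an ordering therefore have the same sign. Exactly one of them has the form $(v,\pi')$ with $\pi'$ an ordering of $G-v$, and it has $\deg^-(v)+\des_{D-v}(\pi')$ descents, where $\deg^-(v)$ is the in-degree of $v$. Hence $A_D(-1)=n(-1)^{\deg^-(v)}A_{D-v}(-1)$.
\end{proof}

\textbf{Arbitrary graphs}. Proposition~\ref{prop:cancel} recovers the bound $\nu(G)\le\eta(G)$ of~\cite{CSS}, and it shows that equality holds if and only if all even sequences of $G$ have the same sign. Both signs can occur: a triangle with a pendant edge has two even sequences of each sign. The problem of interpreting $\nu(G)$ for all graphs \cite[Question 6.1]{CSS} thus leads to the following.

\begin{question}
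For an arbitrary graph, is there an explicit sign-reversing involution on the even sequences whose fixed points all have the same sign?
\end{question}

\end{document}
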